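# A sharp Wiener lemma for Gabor frames and weighted Schur algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casazza, Christensen and Janssen proved that the uniform CC-condition passes from a Gabor frame to its canonical dual when the product $ab$ of the lattice parameters is rational. We show that this fails for every irrational $ab<1$, and we find the exact hypothesis that restores it. A decay rate $1/w$ suffices if and only if
$$\int_2^\infty \frac{\log w(R)}{R\log^2R}\,dR=\infty .$$
For the standard classes of weights, the same condition characterizes the inverse-closed weighted Schur algebras on $\mathbb Z^d$. This replaces the polynomial growth hypothesis of Barnes, Gröchenig–Leinert and Tessera by a necessary and sufficient one, and answers Tessera's question on logarithmic decay. We also show that unconditional convergence of the Walnut series is equivalent to the CC-condition precisely for rational $ab$.

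## 1. Introduction

### 1.1. Definitions

A *weight* is a nondecreasing function $w:[0,\infty)\to[1,\infty)$. We call it *regular* if it is of one of two types:

- $w(2R)\le Dw(R)$ for some constant $D$ (doubling weights);
- $w=e^\rho$, where $\rho$ is concave, $\rho(0)=0$ and $\rho(R)/R\to0$ (the weights used in [7]).

For a matrix $A$ indexed by $\mathbb Z^d$, with $|\cdot|$ the maximum norm, put
$$\|A\|_w=\max\Big\{\sup_i\sum_jw(|i-j|)|A_{ij}|,\ \sup_j\sum_iw(|i-j|)|A_{ij}|\Big\}.$$
Let $\mathcal S_w$ be the space of matrices for which this is finite. For regular $w$ it is a Banach algebra, up to a constant multiple of the norm.

The case $w=1$ gives the Schur norm $\|A\|_S$. It dominates the operator norm $\|A\|_p$ on every $\ell^p$. Let $\tau_A(R)$ be the Schur norm of the part of $A$ with $|i-j|>R$, so that $\tau_A(R)\le\|A\|_w/w(R)$.

Write $E_yf(t)=e^{2\pi iyt}f(t)$ and $T_xf(t)=f(t-x)$. A Gabor frame $(g,a,b)=(E_{mb}T_{na}g)_{m,n\in\mathbb Z}$ for $L^2(\mathbb R)$ has frame operator $S$ and canonical dual window $\gamma=S^{-1}g$. Its Walnut series is $b^{-1}\sum_kG_kT_{k/b}$, where
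$$G_k(t)=\sum_ng(t-na)\overline{g(t-na-k/b)}.$$
Consider the condition
$$\operatorname*{ess\,sup}_t\sum_kw(|k|)\,|G_k(t)|<\infty. \tag{CC$_w$}$$
For $w=1$ this is the *CC-condition*. The *uniform CC-condition* (UCC) requires in addition that
$$\tau_g(R):=\operatorname*{ess\,sup}_t\sum_{|k|>R}|G_k(t)|\longrightarrow0\qquad(R\to\infty).$$

### 1.2. Previously known results

Casazza, Christensen and Janssen [4] proved two theorems for rational $ab$:

- UCC passes from $g$ to $\gamma$ [4, Theorem 4.14].
- CC is equivalent to unconditional convergence of the Walnut series on every $f\in L^2$ [4, Theorem 6.8].

They asked whether CC itself passes to $\gamma$.

For arbitrary $ab$, Gröchenig and Leinert [6] showed that membership in the Feichtinger algebra passes to $\gamma$. Krishtal and Okoudjou [9], using a theorem of Baskakov, did the same for the Wiener amalgam space and for the condition $\sum_k\|G_k\|_\infty<\infty$. These conditions are stronger than UCC.

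For Schur-type conditions, the best results known to me require
$$w(R)\ge c(1+R)^\varepsilon\quad\text{for some }c,\varepsilon>0. \tag{P}$$
Barnes [2], Gröchenig and Leinert [7] and Sun [12] proved inverse-closedness of $\mathcal S_w$ in $B(\ell^2)$ for various classes of such weights. The hypothesis persists in recent operator-valued versions; see the account in [5].

Tessera [13] proved that if $\|A\|_S<\infty$ and $\tau_A(R)=O(R^{-\varepsilon})$, then boundedness below on one $\ell^p$ implies boundedness below on all of them. He showed in [14] that the unweighted Schur algebra is not inverse-closed. In [13, §1.4] he asked whether logarithmic decay suffices on $\mathbb Z$.

### 1.3. New results

The sharp condition is
$$\int_2^\infty\frac{\log w(R)}{R\log^2R}\,dR=\infty. \tag{Q}$$
A weight equal to $\exp\big(\log R/(\log\log R)^\kappa\big)$ for large $R$, with $\kappa>0$, never satisfies (P). It satisfies (Q) exactly when $\kappa\le1$. All powers of $\log(e+R)$ fail (Q).

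**Theorem A.** *Let $a,b>0$ with $ab\le1$, and let $w$ be a weight.*

1. *Assume (Q). If a frame $(g,a,b)$ satisfies CC and $\tau_g(R)=O(1/w(R))$, then $\gamma$ satisfies UCC, and $S$ is invertible on $L^p(\mathbb R)$ for all $1\le p\le\infty$.*
2. *Let $w$ be regular. Assume either (Q), or that $ab$ is rational and $w$ is unbounded. Then CC$_w$ passes from every frame $(g,a,b)$ to its canonical dual.*
3. *Assume either that $w$ is bounded, or that $ab$ is irrational and (Q) fails. For every $0<\delta<1$ there is a frame $(g,a,b)$ with bounds $(1\pm\delta)^2$ such that $g\in L^1\cap L^\infty$ satisfies CC$_w$, while $\gamma\notin L^1$ and $\gamma$ fails even CC. If $ab$ is irrational, one can also arrange $\gamma\notin L^p$ for any prescribed $1\le p<2$.*

For regular weights the hypotheses of parts 2 and 3 are complementary, so the classification is complete. Taking $w=\log(e+R)$ shows that the conclusion of [4, Theorem 4.14] holds if and only if $ab$ is rational. Taking $w=1$ answers the question of [4] negatively for every $ab\le1$. For rational $ab$, this last counterexample is a transfer of the known failure of norm control in the Wiener algebra [10, 11].

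**Theorem B.** *Let $w$ be a weight and $d\ge1$.*

1. *Assume (Q). Let $\|A\|_S<\infty$ and $\tau_A(R)=O(1/w(R))$. If $A$ is bounded below on $\ell^p(\mathbb Z^d)$ for one $p\in[1,\infty]$, then it is bounded below for all such $p$, and its left inverse $(A^*A)^{-1}A^*$ has finite Schur norm. If $w$ is regular and $A\in\mathcal S_w$, this left inverse belongs to $\mathcal S_w$.*
2. *Assume that (Q) fails. For every $p\in[1,\infty]\setminus\{2\}$ and $0<\delta<1$ there is a real symmetric $A\in\mathcal S_w$, with $(1-\delta)^2I\le A\le(1+\delta)^2I$ on $\ell^2$, that is not bounded below on $\ell^p$.*

*In particular, for regular $w$, the algebra $\mathcal S_w$ is inverse-closed in $B(\ell^2)$ if and only if (Q) holds. In that case $\|A^{-1}\|_w$ is bounded in terms of $w$, $d$, $\|A\|_w$ and $\|A^{-1}\|_2$.*

Part 2 answers Tessera's question negatively.

**Theorem C.** *For every irrational $ab<1$ there is a frame $(g,a,b)$ whose Walnut series converges unconditionally in operator norm, although $\sum_k|G_k(t)|^r=\infty$ almost everywhere for every $0<r<2$.*

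Thus the equivalence in [4, Theorem 6.8] also holds if and only if $ab$ is rational.

## 2. Sufficiency of (Q)

Put $R_j=2^{2^j}$. Splitting the integral at these points and using monotonicity shows that (Q) is equivalent to
$$\sum_{j\ge0}2^{-j}\log w(R_j)=\infty. \tag{1}$$
If $w$ satisfies (Q), then so does
$$\tilde w(R)=\min\{w(R/2),\,1+R\},$$
because $2^{-j}\log\tilde w(R_j)\ge\min\{2^{-j}\log w(R_{j-1}),\log2\}$ for $j\ge1$.

To obtain uniform estimates, we work with *families* $A=(A(t))_{t\in\Omega}$ of matrices, where $\Omega$ is any set. Algebraic operations are performed for each $t$. All norms, and the function $\tau_A$, are suprema over $t$.

We use two elementary inequalities:
$$\tau_{AB}(2R)\le\tau_A(R)\|B\|_S+\|A\|_S\,\tau_B(R), \tag{2}$$
$$\|A\|_S\le(3R)^d\|A\|_p+\tau_A(R)\qquad(R\ge1). \tag{3}$$
The first holds because $|i-j|>2R$ forces $|i-k|>R$ or $|k-j|>R$. The second holds because every entry of $A$ has modulus at most $\|A\|_p$.

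The next lemma refines the truncation argument of Barnes [2] by accumulating the gain from every scale.

**Lemma 1.** *Assume (Q). Let $C$ be a family with $\|C\|_S<\infty$ and $\tau_C(R)\le K/w(R)$, where $K\ge1$. If $\|C\|_p<1$ for some $p\in[1,\infty]$, then $\|C^n\|_S<1$ for some $n$. Hence $\sum_kC^k$ converges in the Schur norm.*

*Proof.* Suppose that $a_j:=\|C^{2^j}\|_S\ge1$ for all $j\ge0$. Put $\Pi_0=1$ and $\Pi_j=a_0\cdots a_{j-1}$. Iterating (2) gives
$$\tau_{C^{2^j}}(2^jR)\le2^j\Pi_j\,\tau_C(R).$$
Let $q=\|C\|_p$, and fix $m$ so large that $q':=2^{d2^{-m}}q<1$. For $j\ge m$, inequality (3) with radius $2^jR_{j-m}$ gives
$$a_j\le(3\cdot2^j)^d(q')^{2^j}+\frac{2^jK\,\Pi_j}{w(R_{j-m})}.$$
For large $j$ the first term is at most $1/2\le a_j/2$. For these $j$,
$$\Pi_{j+1}=a_j\Pi_j\le\frac{2^{j+1}K\,\Pi_j^2}{w(R_{j-m})}.$$
The nonnegative numbers $x_j=2^{-j}\log\Pi_j$ therefore satisfy
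$$x_{j+1}\le x_j+2^{-j-1}\log(2^{j+1}K)-2^{-j-1}\log w(R_{j-m}).$$
The middle terms are summable, so (1) gives $x_j\to-\infty$. This is a contradiction. ∎

The next lemma is standard. Its two cases use Brandenburg's trick [3] and the auxiliary weights of [7], respectively.

**Lemma 2.** *Let $w$ be regular. If a family $C$ satisfies $\|C\|_w<\infty$ and $\|C^n\|_S<1$ for some $n$, then $\sum_kC^k$ converges in $\|\cdot\|_w$.*

*Proof.* Let $r_w$ and $r_S$ denote the spectral radii for the two norms. It suffices to prove $r_w(C)\le r_S(C)$.

If $w$ is doubling, then $w(|i-j|)\le D\big(w(|i-k|)+w(|k-j|)\big)$. Hence
$$\|C^{2n}\|_w\le2D\|C^n\|_w\|C^n\|_S.$$
Taking $n$-th roots gives $r_w(C)^2\le r_w(C)r_S(C)$.

Bounded weights are doubling, so it remains to treat an unbounded weight $w=e^\rho$ of the second type. Let $\lambda_N$ be the right derivative of $\rho$ at $N$. Then $0\le\lambda_N\le\rho(N)/N\to0$. Define
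$$\rho_N(x)=\begin{cases}\lambda_Nx,&x\le N,\\ \rho(x)-\rho(N)+\lambda_NN,&x\ge N.\end{cases}$$
This function is concave and vanishes at $0$, so $w_N=e^{\rho_N}$ is submultiplicative. The ratio $w/w_N$ is nondecreasing, at least $1$, and bounded. Therefore, for every $R$,
$$r_w(C)\le\|C\|_{w_N}\le w_N(R)\Big(\|C\|_S+\frac{\|C\|_w}{w(R)}\Big).$$
Letting $N\to\infty$ and then $R\to\infty$ gives $r_w(C)\le\|C\|_S$. Now apply this to the powers of $C$. ∎

**Proposition 3.** *Assume (Q). Let $A$ be a family that is uniformly bounded below on $\ell^2$, with $\|A\|_S<\infty$ and $\tau_A=O(1/w)$. Then $A^\dagger=(A^*A)^{-1}A^*$ satisfies $\|A^\dagger\|_S<\infty$ and $\tau_{A^\dagger}(R)\to0$. If $w$ is regular and $\|A\|_w<\infty$, then $\|A^\dagger\|_w<\infty$.*

*Proof.* For small $\lambda>0$, the family $C=I-\lambda A^*A$ satisfies $\|C\|_2<1$. By (2), $\tau_C=O(1/\tilde w)$. Lemma 1 shows that
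$$A^\dagger=\lambda\sum_{k\ge0}C^kA^*$$
converges in the Schur norm. By (2), the tail function of each partial sum tends to zero, so the same holds for $A^\dagger$. The last assertion follows from Lemma 2. ∎

**Proof of Theorem B(1).** By Proposition 3, it suffices to show that $A$ is bounded below on $\ell^2$. Suppose that $\|Ax\|_p\ge c\|x\|_p$ for all $x\in\ell^p$. Put
$$K_0=4e^2/c,\qquad K_1=K_0\sum_{k\in\mathbb Z^d}e^{-|k|}.$$
Since (Q) forces $w\to\infty$, we can choose $r$ with $\tau_A(r)\le\min\{c/2,\,1/(2K_1)\}$. Write $A=A_0+A_1$, where $A_0$ is the part with $|i-j|\le r$. Then $A_0$ has lower bound $c/2$ on $\ell^p$.

Choose an integer $L$ with $(e^{r/L}-1)\|A\|_S\le c/4$. For $k\in\mathbb Z^d$, let $W_k$ be multiplication by $e^{-|i-Lk|/L}$, and let $\chi_k$ be the indicator of the cube $Lk+\{0,\dots,L-1\}^d$. Then $\|W_kA_0W_k^{-1}-A_0\|_S\le c/4$. For $x\in\ell^2$ we have $W_kx\in\ell^p$, and hence
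$$\|W_kA_0x\|_p\ge\tfrac c4\|W_kx\|_p.$$
The multiplier $W_k$ is at least $e^{-1}$ on cube $k$ and at most $e^{1-|k-l|}$ on cube $l$. Thus
$$\|\chi_kx\|_p\le K_0s_k,\qquad s_k:=\sum_le^{-|k-l|}\|\chi_lA_0x\|_p. \tag{4}$$

Fix $0\ne x\in\ell^2$. By (4), $A_0x\ne0$, so all $s_k$ are positive. Choose norm-one functionals $\phi_l$ on $\ell^p$ of cube $l$ with $\phi_l(\chi_lA_0x)=\|\chi_lA_0x\|_p$. Define a matrix $B(x)$ by
$$B(x)z=\sum_k\frac{\chi_kx}{s_k}\sum_le^{-|k-l|}\phi_l(\chi_lz).$$
Then $B(x)A_0x=x$. By (4), the $(k,l)$ block of $B(x)$ has $\ell^p$ operator norm at most $K_0e^{-|k-l|}$. Consequently,
$$\|B(x)\|_p\le K_1,\qquad|B(x)_{ij}|\le eK_0\,e^{-|i-j|/L},$$
uniformly in $x$.

The family $C=(-B(x)A_1)_{x\ne0}$ therefore satisfies $\|C\|_p\le1/2$ and $\|C\|_S<\infty$. By (2), $\tau_C=O(1/\tilde w)$. Lemma 1 gives $\|(I-C)^{-1}\|_S<\infty$. Since $(I-C(x))x=B(x)Ax$, we obtain
$$\|x\|_2\le\|(I-C)^{-1}\|_S\,\|B\|_S\,\|Ax\|_2,$$
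with a constant independent of $x$. ∎

The norm control in Theorem B follows by applying Proposition 3 to the family of *all* invertible matrices with $\|A\|_w\le K$ and $\|A^{-1}\|_2\le K$.

## 3. Necessity of (Q)

The construction applies a Hadamard matrix to many digits of an integer index, one digit at a time. Each application preserves the $\ell^2$ norm and enlarges the $\ell^p$ norm for $p<2$. Fresh digits are brought to the lowest position by block swaps. Long swaps are rare, and their total cost is controlled by the series in (1).

The schedule of swaps follows the pattern of Kakutani's weighted shift, a norm limit of nilpotent operators with positive spectral radius. Moving data in blocks to amortize access costs is familiar from hierarchical memory models [1].

**Proposition 4.** *Suppose that (Q) fails. Let $1\le p<2$ and $0<\delta<1$. There are increasing integers $h_n$, $n\ge1$, and real matrices $B_n$ indexed by $\{0,\dots,h_n-1\}$ such that:*

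1. *$\|B_n\|_2\le\delta$, the matrix $B_n^*B_n$ is diagonal, and $\sup_n\|B_n\|_w<\infty$;*
2. *at least $2^{-n}h_n$ columns of $(I-B_n)^{-1}$ have $\ell^p$ norm at least $2^{2^n-1}$.*

*Proof.* **Parameters.** Since the series in (1) converges,
$$\eta_m:=\frac2{\log2}\sum_{j\ge m+2}2^{-j}\log w(R_j)\longrightarrow0.$$
Fix $m$ so large that $M=R_m$ satisfies
$$\delta M^{1/p-1/2-2\eta_m}\ge2. \tag{5}$$
Since $\log M=2^m\log2$, we have
$$\sum_{k\ge0}2^{-k-1}\log w(R_{m+k+2})=\eta_m\log M. \tag{6}$$
As $M$ is a power of two, there is an orthogonal $M\times M$ matrix $F$ with entries $\pm M^{-1/2}$.

**The index set.** Let $N=2^n$ and $h_n=NM^N$. Consider the pairs $(s,x)$ with
$$s=\sum_{k<n}s_k2^k\in\{0,\dots,N-1\},\qquad x=(x_0,\dots,x_{N-1})\in\{0,\dots,M-1\}^N.$$
List their digits in the order
$$x_0;\quad s_0,x_1;\quad s_1,x_2,x_3;\quad\dots;\quad s_{n-1},x_{2^{n-1}},\dots,x_{2^n-1}.$$
Read this list as a mixed-radix numeral, least significant digit first, with radix $2$ for each $s_k$ and radix $M$ for each $x_i$. This labels the pairs bijectively by $0,\dots,h_n-1$.

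If two pairs differ only in $s_0,\dots,s_k$ and $x_0,\dots,x_{2^{k+1}-1}$, their labels differ by less than
$$2^{k+1}M^{2^{k+1}}\le M^{2^{k+2}}=R_{m+k+2}. \tag{7}$$

**The matrix.** On $(\mathbb C^M)^{\otimes N}$, let $H$ apply $F$ to factor $0$. For $k<n$, let $\sigma_k$ interchange factors $i$ and $i+2^k$ for all $0\le i<2^k$. Let $\nu(s)$ be the exponent of $2$ in $s$, and set
$$U_s=H\sigma_{\nu(s)}\quad(1\le s<N),\qquad c_k=\frac{\delta}{w(R_{m+k+2})}.$$
Define
$$B_n(e_{s-1}\otimes\xi)=c_{\nu(s)}\,e_s\otimes U_s\xi\quad(1\le s<N),\qquad B_n(e_{N-1}\otimes\xi)=0.$$
Each $U_s$ is orthogonal. Hence $B_n^*B_n$ is diagonal and $\|B_n\|_2\le\delta$.

If $\nu(s)=k$, then $s-1$ and $s$ differ only in bits $0,\dots,k$, and $U_s$ acts only on the first $2^{k+1}$ factors. By (7), the entries belonging to this transition lie within distance $R_{m+k+2}$ of the diagonal. Each nonzero row or column of $B_n$ belongs to a single transition and has $M$ nonzero entries, of modulus $c_kM^{-1/2}$. Thus $\|B_n\|_w\le\delta\sqrt M$, which proves part 1.

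**The product of the transitions.** For $0\le k\le n$, put
$$V_k=U_{2^k-1}\cdots U_1,\qquad P_k=V_kH,$$
where $V_0=I$. Since $\nu(2^k+s)=\nu(s)$ for $0<s<2^k$, we have $V_{k+1}=V_kH\sigma_kV_k$. Hence
$$P_0=H,\qquad P_{k+1}=P_k\sigma_kP_k=\sigma_k(\sigma_kP_k\sigma_k)P_k.$$

We claim that $P_k$ applies $F$ once to each of the first $2^k$ factors and then permutes those factors. This is clear for $k=0$. If it holds for $k$, then $\sigma_kP_k\sigma_k$ does the same to the next $2^k$ factors, and the recursion proves it for $k+1$.

It follows that $V_n=P_nH^{-1}$ equals $I\otimes F^{\otimes(N-1)}$ followed by a permutation of the factors. Every column of $V_n$ therefore has $\ell^p$ norm $M^{(N-1)(1/p-1/2)}$.

For $k<n$, exactly $N2^{-k-1}$ integers $s\in[1,N-1]$ have $\nu(s)=k$. By (6) and $N\le2(N-1)$,
$$\prod_{s=1}^{N-1}c_{\nu(s)}\ge\delta^{N-1}M^{-N\eta_m}\ge(\delta M^{-2\eta_m})^{N-1}.$$
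Finally, $(I-B_n)^{-1}=\sum_{r<N}B_n^r$. The component of $(I-B_n)^{-1}(e_0\otimes e_x)$ with $s=N-1$ is thus
$$\Big(\prod_{s=1}^{N-1}c_{\nu(s)}\Big)\,e_{N-1}\otimes V_ne_x.$$
By (5), its $\ell^p$ norm is at least $2^{N-1}$. There are $M^N=2^{-n}h_n$ choices of $x$, which proves part 2. ∎

**Proof of Theorem B(2).** First let $p<2$, and put
$$A_n=(I-B_n)^*(I-B_n)=I-B_n-B_n^*+B_n^*B_n.$$
By Proposition 4, $\sup_n\|A_n\|_w<\infty$ and $(1-\delta)^2I\le A_n\le(1+\delta)^2I$. Since
$$(I-B_n)^{-1}=A_n^{-1}(I-B_n^*)$$
and the Schur norms of $I-B_n^*$ are bounded, we have $\|A_n^{-1}\|_p\to\infty$. By symmetry of $A_n$, the same holds for the conjugate exponent $p'$.

Place the blocks $A_n$ on disjoint intervals of the first coordinate axis of $\mathbb Z^d$, and use the identity elsewhere. The resulting matrix has the required properties for both $p$ and $p'$. ∎

## 4. Proof of Theorem A

### 4.1. Fibres

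After a unitary dilation we may assume that $b=1$ and $a=\alpha\le1$. Identify $L^p(\mathbb R)$ with a space of $\ell^p(\mathbb Z)$-valued functions on $[0,1)$ through
$$f\mapsto\big(f(t+i)\big)_{i\in\mathbb Z}.$$

A bounded operator $X$ on $L^2$ that commutes with $E_1$ is decomposable: it acts by fibre matrices $X(t)$, and $\|X\|=\operatorname{ess\,sup}_t\|X(t)\|_2$. Products, adjoints and inverses are computed fibrewise almost everywhere. If the Schur norms of the fibres are essentially bounded, then $X$ acts boundedly on every $L^p$.

For a Gabor system with a finite upper frame bound, the Walnut representation holds on bounded compactly supported functions [4, Proposition 2.4]. It says that the fibres of $S$ are the Hermitian matrices
$$S(t)_{ij}=G_{i-j}(t+i). \tag{8}$$
Discard a null set and regard these fibres as a family. Then CC$_w$ means $\|S\|_w<\infty$, and $\tau_g=\tau_S$. The frame operator of $\gamma$ is $S^{-1}$, so the same statements relate $\gamma$ to the family $(S(t)^{-1})$.

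### 4.2. Parts 1 and 2

Part 1, and part 2 under (Q), follow by applying Proposition 3 to the family (8).

Suppose instead that $\alpha$ is rational and that $w$ is regular and unbounded. Then CC$_w$ implies UCC. By [4, Theorem 4.14], $\gamma$ satisfies UCC, so $\tau_{S^{-1}}(R)\to0$.

Let $J$ be a truncation of $S^{-1}$ to a band so wide that
$$C=I-JS=(S^{-1}-J)S$$
satisfies $\|C\|_S<1$. Both $J$ and $C$ have finite $w$-norm. By Lemma 2, so does $S^{-1}=(I-C)^{-1}J$. This proves part 2.

### 4.3. Constructing windows

Call a bounded operator on $L^2$ *invariant* if it commutes with $E_1$ and $T_\alpha$. Since $\alpha\le1$, the window $g_0=\mathbf 1_{[0,\alpha)}$ generates a Parseval frame. For invariant $X$, the window $Xg_0$ therefore has frame operator $XX^*$.

Let $B$ be invariant, with $\|B\|\le\delta$ and with fibres bounded in the Schur norm. Put $g=(I-B^*)g_0$. Then
$$g\in L^1\cap L^\infty,\qquad S=(I-B)^*(I-B),\qquad\gamma=(I-B)^{-1}g_0.$$
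In particular, $g$ generates a frame with bounds $(1\pm\delta)^2$ and satisfies CC. The fibre of $g_0$ is $e_0$ for $t\in[0,\alpha)$ and zero otherwise, so
$$\|\gamma\|_{L^p}^p=\int_0^\alpha\|(I-B(t))^{-1}e_0\|_p^p\,dt. \tag{9}$$

If $\gamma$ satisfied CC, then $S^{-1}$ would be bounded on $L^1$, and so $\gamma=S^{-1}g\in L^1$. Moreover, $\gamma\in L^1$ would imply $\gamma\in L^p$ for all $1\le p\le2$. To prove part 3, it therefore suffices to find $B$ such that $g$ satisfies CC$_w$ and (9) is infinite for the relevant $p<2$.

Let $\mu$ be normalized Lebesgue measure on $\mathbb R/\alpha\mathbb Z$. We identify subsets of this circle with $\alpha$-periodic subsets of $\mathbb R$.

### 4.4. Part 3 for irrational $\alpha$

Bounded weights fail (Q), so in both cases of part 3 we can apply Proposition 4. Fix $1\le p<2$ and take the corresponding $B_n$ and $h_n$.

The rotation $t\mapsto t+1$ of $\mathbb R/\alpha\mathbb Z$ is aperiodic. By Rokhlin's lemma, it has towers of any prescribed height and any prescribed measure less than one. Choose sets $Z_n$ such that the translates $Z_n+i$, $0\le i<h_n$, are disjoint and
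$$h_n\mu(Z_n)=10^{-n}.$$

Obtain $Y_n$ from $Z_n$ by deleting every $t$ whose orbit segment $\{t,\dots,t+h_n-1\}$ meets a tower with index $l>n$. The deleted segments lie in
$$\bigcup_{l>n}\ \bigcup_{-h_n<i<h_l+h_n}(Z_l+i).$$
This set has measure at most $3\sum_{l>n}10^{-l}=10^{-n}/3$. Hence
$$h_n\mu(Y_n)\ge\tfrac23\,10^{-n},$$
and all the sets $Y_n+i$, with $n\ge1$ and $0\le i<h_n$, are pairwise disjoint.

Define
$$(Bf)(t+i)=\sum_{j=0}^{h_n-1}(B_n)_{ij}\,f(t+j)\qquad(t\in Y_n,\ 0\le i<h_n),$$
and set $Bf=0$ elsewhere. This operator is invariant. Each fibre $B(t)$ is a direct sum of a zero matrix and of copies of the $B_n$, placed on disjoint intervals of $\mathbb Z$. Thus $\|B\|\le\delta$, and the fibres have bounded Schur norms.

Each fibre of $S$ is a direct sum of an identity matrix and of copies of the matrices $A_n$ from Section 3. Hence $g$ satisfies CC$_w$.

For $t\in(Y_n+j)\cap[0,\alpha)$, the vector $(I-B(t))^{-1}e_0$ is a translate of column $j$ of $(I-B_n)^{-1}$. By (9) and Proposition 4,
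$$\|\gamma\|_{L^p}^p\ge\alpha\sum_n2^{-n}h_n\mu(Y_n)\,2^{p(2^n-1)}\ge\frac{2\alpha}3\sum_n20^{-n}\,2^{p(2^n-1)}=\infty.$$

### 4.5. Part 3 for rational $\alpha$

Here $w$ is bounded, so CC$_w$ is the same as CC. Let $\|\cdot\|_{\mathbb A}$ be the norm of the Wiener algebra of absolutely convergent Fourier series. We use the classical identity (see [8])
$$\sup\{\|e^{ish}\|_{\mathbb A}:h\text{ real},\ \|h\|_{\mathbb A}\le1\}=e^s\qquad(s>0). \tag{10}$$

The upper bound in (10) is clear. For the lower bound, note that $\|f_1(x)f_2(Lx)\|_{\mathbb A}\to\|f_1\|_{\mathbb A}\|f_2\|_{\mathbb A}$ as the integer $L$ tends to infinity, by approximation with trigonometric polynomials. Take $h=m^{-1}\sum_{j\le m}\cos(L_jx)$ with rapidly increasing $L_j$. Then $\|e^{ish}\|_{\mathbb A}$ can be made arbitrarily close to
$$\|e^{i(s/m)\cos x}\|_{\mathbb A}^m=\big(1+s/m+O(m^{-2})\big)^m,$$
which tends to $e^s$.

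Choose $\lambda$ with $\delta e^\lambda=4$, and fix $n\ge1$. By (10), there is a unimodular $u=e^{i\lambda h}$ with $\|\delta u\|_{\mathbb A}\le4$ and $\|(\delta u)^n\|_{\mathbb A}\ge2^n$. By Wiener's lemma, the identity
$$(\delta u)^n=\int_0^1e^{-2\pi in\theta}\,(1-e^{2\pi i\theta}\delta u)^{-1}\,d\theta$$
holds in $\mathbb A$. Hence some $v_n=e^{2\pi i\theta}\delta u$ satisfies
$$|v_n|=\delta,\qquad\|v_n\|_{\mathbb A}\le4,\qquad\|(1-v_n)^{-1}\|_{\mathbb A}\ge2^n.$$

Choose a positive integer $r\in\alpha\mathbb Z$, and partition $\mathbb R/\alpha\mathbb Z$ into sets $Y_n$ with $\mu(Y_n)=2^{-n}$. Multiplication by $\mathbf 1_{Y_n}$ commutes with $T_r$. The operator
$$B=\sum_{n\ge1}\mathbf 1_{Y_n}\sum_{k\in\mathbb Z}\widehat{v_n}(k)\,T_{kr}$$
is therefore invariant, has norm $\delta$, and has fibres of Schur norm at most $4$.

For $t\in Y_n\cap[0,\alpha)$, the vector $(I-B(t))^{-1}e_0$ consists of the Fourier coefficients of $(1-v_n)^{-1}$, placed on $r\mathbb Z$. By (9),
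$$\|\gamma\|_{L^1}\ge\alpha\sum_n2^{-n}2^n=\infty.$$
This completes the proof of Theorem A. ∎

## 5. Proof of Theorem C

Again let $b=1$, and let $a=\alpha<1$ be irrational. For integers $m_j$ and $k_j$, the unitaries $V_j=E_{m_j/\alpha}T_{k_j}$ are invariant. They satisfy
$$V_lV_j=\omega_{lj}V_jV_l,\qquad\omega_{lj}=e^{2\pi i(m_lk_j-m_jk_l)/\alpha}.$$

Choose inductively odd integers $m_j$ and integers $0<k_1<k_2<\cdots$ such that
$$|1+\omega_{lj}|\le2^{-l-j}\qquad(l\ne j).$$
This is possible because $\alpha$ is irrational. At step $j$ we can make $m_j/\alpha$ arbitrarily close to $0$, and $k_j/\alpha$ arbitrarily close to $1/2$, modulo $1$. For each $l<j$, this makes $\omega_{lj}$ arbitrarily close to $e^{\pi im_l}=-1$.

The $V_j$ nearly anticommute, so the usual estimate for anticommuting operators applies. Multiplying by $V_l$ on both sides shows that
$$\|V_l^*V_j+V_jV_l^*\|=|1+\omega_{lj}|.$$
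For a finite sum $X=\sum_jz_jV_j$, it follows that
$$\|X\|^2\le\|X^*X+XX^*\|\le2\sum_j|z_j|^2+\Big(\sum_j2^{-j}|z_j|\Big)^2\le3\sum_j|z_j|^2. \tag{11}$$

Let $c_j=\varepsilon j^{-1/2}/\log(j+1)$, with $\varepsilon>0$ so small that $2\sqrt3\,\|c\|_{\ell^2}<1$. By (11), the series $\sum c_jV_j$ and $\sum c_jV_j^*$ converge unconditionally in operator norm, and
$$S=I+\sum_jc_j(V_j+V_j^*)$$
is positive, invertible and invariant. By Section 4.3, $g=S^{1/2}g_0$ generates a frame with frame operator $S$.

Comparing fibres in (8), we find that the nonzero terms of its Walnut series are exactly $I$, $c_jV_j$ and $c_jV_j^*$. This series therefore converges unconditionally in operator norm. On the other hand, $|G_{\pm k_j}|=c_j$ almost everywhere, and $\sum_jc_j^r=\infty$ for every $0<r<2$. ∎

## References

1. A. Aggarwal, A. K. Chandra and M. Snir, *Hierarchical memory with block transfer*, Proc. 28th IEEE FOCS (1987), 204–216.
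2. B. A. Barnes, *The spectrum of integral operators on Lebesgue spaces*, J. Operator Theory 18 (1987), 115–132.
3. L. H. Brandenburg, *On identifying the maximal ideals in Banach algebras*, J. Math. Anal. Appl. 50 (1975), 489–510.
4. P. G. Casazza, O. Christensen and A. J. E. M. Janssen, *Weyl–Heisenberg frames, translation invariant systems and the Walnut representation*, J. Funct. Anal. 180 (2001), 85–147. Numbering follows arXiv:math/9910169.
5. P. A. Dabhi and K. B. Solanki, *Inverse-closedness of weighted Schur and BGS type quasi-Banach algebras*, arXiv:2509.16641.
6. K. Gröchenig and M. Leinert, *Wiener's lemma for twisted convolution and Gabor frames*, J. Amer. Math. Soc. 17 (2004), 1–18.
7. K. Gröchenig and M. Leinert, *Symmetry and inverse-closedness of matrix algebras and functional calculus for infinite matrices*, Trans. Amer. Math. Soc. 358 (2006), 2695–2711.
8. H. Helson, J.-P. Kahane, Y. Katznelson and W. Rudin, *The functions which operate on Fourier transforms*, Acta Math. 102 (1959), 135–157.
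9. I. A. Krishtal and K. A. Okoudjou, *Invertibility of the Gabor frame operator on the Wiener amalgam space*, J. Approx. Theory 153 (2008), 212–224.
10. N. Nikolski, *In search of the invisible spectrum*, Ann. Inst. Fourier 49 (1999), 1925–1998.
11. J. D. Stafney, *An unbounded inverse property in the algebra of absolutely convergent Fourier series*, Proc. Amer. Math. Soc. 18 (1967), 497–498.
12. Q. Sun, *Wiener's lemma for infinite matrices*, Trans. Amer. Math. Soc. 359 (2007), 3099–3123.
13. R. Tessera, *Left inverses of matrices with polynomial decay*, J. Funct. Anal. 259 (2010), 2793–2813; arXiv:0801.1532.
14. R. Tessera, *The inclusion of the Schur algebra in $B(\ell^2)$ is not inverse-closed*, Monatsh. Math. 164 (2011), 115–118; arXiv:0910.3285.
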